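\documentclass[aps,twocolumn,pra,tightenlines]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Sharp Zeno--anti-Zeno transition under band-limited driving in a
one-dimensional coupled-cavity waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-level system in a coupled-cavity waveguide under a frequency
modulation of arbitrary waveform and strength, with no expansion in the
coupling. At long times the drive-controlled Zeno--anti-Zeno crossover is
shown to be an all-or-nothing transition, located where the highest frequency
in the drive equals half the width of the photon band. At or below this value,
every persistent modulation, periodic or not, empties the excited state, and
the time-averaged population obeys a power-law bound. Above it, a single tone
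can hold the population arbitrarily close to one for all times. The same
threshold governs general single-band reservoirs.
\end{abstract}
\maketitle

\section{Introduction}

Arrays of coupled cavities give an atom a reservoir whose band can be designed.
A two-level system (TLS) in such a coupled-cavity waveguide (CRW) can switch
single photons \cite{Zhou08}, and it binds part of its own emission
\cite{Lombardo}. Frequent measurement or modulation of a TLS can slow its decay
or speed it up, which are the Zeno and anti-Zeno effects \cite{KK00,KK01}.
Zhou and Kuang \cite{ZK} considered a sinusoidal modulation of amplitude $A$
and frequency $\nu$ in a CRW of bandwidth $4\xi$. Assuming $\nu>2\xi$, keeping
one Floquet sideband and working to second order in the coupling, they found a
crossover between the two effects, with no decay at the zeros of a Bessel
function $J_n(A/\nu)$.

Periodic driving has since been treated beyond this order. Decay rates have
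been obtained from complex Floquet eigenvalues \cite{Yamada,Yamane}, and
surviving population has been traced to Floquet bound states \cite{Chen},
which can lie in the continuum \cite{Longhi}. For a sinusoidally driven site of
a chain, Reyes \emph{et al.} \cite{Reyes} found critical frequencies for the
associated transmission zeros. For a particle bound by a point interaction,
Costin \emph{et al.} \cite{Costin} proved complete ionization under periodic
forcing of any strength with finitely many harmonics, and related results hold
in higher dimensions \cite{Correggi,Borrelli}. All of these works use the
periodicity of the drive.

Less is known about other waveforms, although a real control line limits the
bandwidth of a signal and not its shape. Decay has been proved for weak almost
periodic forcing \cite{SW} and for Markovian noise \cite{Pillet}. For
dephasing, there are bounds on pulse sequences with a minimum switching time
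\cite{Khodjasteh}, and numerical filter design points to a critical control
bandwidth \cite{Oda}. To our knowledge, it has not been decided whether a
strong and suitably shaped aperiodic drive of small bandwidth can stop
spontaneous emission.

In this paper we settle this question for modulations of the level splitting.
Let $P_e(t)$ be the excited population. We consider all bounded drives whose
frequencies do not exceed $\nu$ and which never die out. For every nonzero
coupling we prove
\begin{subequations}\label{main}
\begin{align}
\lim_{t\to\infty}P_e(t)&=0\ \text{ for every drive}, &\nu&\le 2\xi,
\label{mainA}\\
\sup_{\rm drives}\ \inf_{t\ge0}P_e(t)&=1, &\nu&>2\xi .\label{mainB}
\end{align}
\end{subequations}
The inequality assumed in Ref.~\cite{ZK} is thus the exact threshold for
permanent protection, over all waveforms. We also bound the rate of decay in
Eq.~(\ref{mainA}) and extend the threshold to other reservoirs. For periodic
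drives, the mechanism behind Eq.~(\ref{mainA}) is the recurrence argument of
Refs.~\cite{Costin,Reyes}. To remove periodicity, we adapt the method of
limiting trajectories and Titchmarsh's theorem, which Komech and Komech
\cite{Komech} introduced for autonomous nonlinear wave equations.

Section~\ref{S2} defines the model and the admissible drives.
Section~\ref{S3} sets up a spectral formulation that takes the place of Floquet
theory. In Sec.~\ref{S4} we treat slow driving at long and at finite times, and
then fast driving. Conclusions follow, and an inequality for band-limited
functions is proved in the Appendix.

\section{Description of the model}\label{S2}

The TLS sits in the zeroth cavity of an infinite array. In the rotating wave
approximation,
\begin{align}
H={}&\tfrac12\Omega(t)\sigma_z+\omega_c\sum_j a_j^\dagger a_j
-\xi\sum_j(a_{j+1}^\dagger a_j+{\rm h.c.})\notag\\
&+g(\sigma_-a_0^\dagger+{\rm h.c.}),\qquad g>0 .
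\end{align}
At $t=0$ the TLS is excited and the field is empty, so the state stays in the
one-quantum subspace. Only the even photon modes are coupled. We label them by
their energy $\varepsilon$ relative to $\omega_c$, which fills the band
$I=(-W,W)$ with $W=2\xi$. Up to an overall phase, the atomic amplitude $c(t)$
and the photon amplitude $b(t)\in L^2(I)$ obey
\begin{equation}\label{eom}
i\dot c=f(t)c+\langle v,b\rangle,\qquad
i\dot b=\varepsilon b+v(\varepsilon)c ,
\end{equation}
with $c(0)=1$, $b(0)=0$ and $P_e=|c|^2$. Here $f=\Omega(t)-\omega_c$ and
$v=\sqrt G$. The spectral density and self-energy are
\begin{equation}\label{crw}
G=\frac{g^2/\pi}{\sqrt{W^2-\varepsilon^2}},\quad
\Sigma(z)=\int_I\frac{G\,d\varepsilon}{z-\varepsilon}
=\frac{g^2}{\sqrt{z^2-W^2}} .
\end{equation}

We also allow a \emph{general reservoir}. This is Eq.~(\ref{eom}) on any open
interval $I$, with any density $G$ that has a finite integral $g^2$ and a
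positive lower bound on each compact subinterval. A finite band is centered at
zero and has half-width $W$. For an unbounded band we put $W=\infty$ and choose
the zero of energy so that $[-\nu,\nu]\subset I$, with $\nu$ defined next.

We write $\hat u(\omega)=\int u(t)e^{i\omega t}dt$, in the sense of
distributions, and call the support of $\hat u$ the spectrum $\spec u$. A
\emph{drive of bandwidth} $\nu>0$ is a real function on the whole time axis
with
\begin{equation}\label{drive}
|f(t)|\le M,\qquad \spec f\subset[-\nu,\nu],
\end{equation}
for some finite $M$. Such an $f$ is entire, with
$|f(t+iy)|\le Me^{\nu|y|}$, and Bernstein's inequality gives
$|f^{(k)}(t)|\le\nu^kM$ \cite{Boas}. Any static detuning is included in $f$.
Reference~\cite{ZK} treats $f=-\Delta+A\cos\nu t$.

A drive is \emph{persistent} if there are $L,\kappa>0$ such that
\begin{equation}\label{pers}
\int_t^{t+L}|\dot f(s)|\,ds\ge\kappa\quad\text{for all real }t .
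\end{equation}
Every nonconstant periodic, quasiperiodic or almost periodic drive is
persistent. Some such condition is needed in Eq.~(\ref{mainA}). For constant
$f$, the equation $E-f=\Sigma(E)$ has a root on each side of the CRW band, and
these two bound states keep the time average of $P_e$ positive
\cite{Lombardo}.

Finally, a drive is called \emph{slow} if $\nu<W$. For the CRW we also count
$\nu=W$ as slow.

\section{Spectral formulation for an atom under band-limited driving}
\label{S3}

We extend $c$ and $b$ by zero to $t<0$. For a smooth compactly supported
function $\chi$, let $\chi(D)$, with $D=i\partial_t$, be the filter that
multiplies $\hat u$ by $\chi$. It acts by convolution with a rapidly decreasing
kernel.

Integrating the second of Eqs.~(\ref{eom}) gives
\begin{equation}\label{duh}
b(t,\varepsilon)=-iv(\varepsilon)\int_0^te^{-i\varepsilon(t-s)}c(s)\,ds .
\end{equation}
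Conservation of the norm then reads
\begin{equation}\label{overlap}
1-P_e(t)=\int_IG(\varepsilon)
\Big|\int_0^tc(s)e^{i\varepsilon s}ds\Big|^2d\varepsilon .
\end{equation}
This is the exact counterpart of the overlap formula of Refs.~\cite{KK01,ZK}.
The left side never exceeds one. Letting $t\to\infty$ and using weak
compactness, we see that $\hat c$ is square integrable on each compact
subinterval of $I$. For the CRW it is square integrable on all of $I$, because
$G\ge g^2/\pi W$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{filt}
[\chi(D)c](t)\to0\quad(t\to\infty),\qquad \chi\in C_c^\infty(I).
\end{equation}

The photon amplitude has the same property in the weak sense. For
$\varphi\in C_c^\infty(I)$, Eq.~(\ref{duh}) expresses
$\langle\varphi/v,b\rangle$ as the convolution of $c$ with an integrable
kernel. Hence $\langle\varphi/v,\chi(D)b\rangle\to0$. The vectors $\varphi/v$
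are dense in $L^2(I)$ and $\|b\|\le1$, so $\chi(D)b$ tends weakly to zero.

Now take any sequence $t_n\to\infty$. Since $|\dot c|\le M+g$ for $t>0$, there
is a subsequence along which
\begin{equation}
f(t_n+t)\to F(t),\qquad c(t_n+t)\to C(t)
\end{equation}
locally uniformly, $\dot f(t_n+t)\to\dot F(t)$, and $b(t_n)$ converges weakly.
By Eq.~(\ref{duh}), $b(t_n+t)$ then has a weak limit $B(t)$ for every $t$.
Passing to the limit in the integrated equations of motion shows that $(C,B)$
solves Eq.~(\ref{eom}) on the whole time axis with the drive $F$, and $F$ obeys
Eq.~(\ref{drive}). We call $(F,C,B)$ a \emph{limit motion}.

Filters commute with this limit by dominated convergence. Therefore
$\chi(D)C=0$ and $\chi(D)B=0$ for all $\chi\in C_c^\infty(I)$. In particular,
\begin{equation}\label{gap}
\spec C\cap I=\emptyset .
\end{equation}

Next, let $\chi$ be supported outside $\spec C$. Then $\chi(D)B$ solves the free
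photon equation, so it equals $e^{-i\varepsilon t}B_\chi(\varepsilon)$ for some
$B_\chi\in L^2(I)$. Applying any $\chi_1\in C_c^\infty(I)$ gives
$\chi_1(\varepsilon)B_\chi(\varepsilon)=0$, because $\chi_1(D)B=0$. Thus
$B_\chi=0$. The first of Eqs.~(\ref{eom}) now yields $\chi(D)(FC)=0$, that is,
\begin{equation}\label{incl}
\spec(FC)\subset\spec C .
\end{equation}
Equations (\ref{gap}) and (\ref{incl}) say that an amplitude which survives
forever has no frequency inside the band, and that the drive adds no new
frequency to it. The coupling strength appears in neither condition.

We shall compare them with the Titchmarsh convolution theorem
\cite[Thm.~4.3.3]{Hormander}: if $u_1$ and $u_2$ are nonzero and have compact
spectra, then
\begin{equation}\label{tit}
\min\spec(u_1u_2)=\min\spec u_1+\min\spec u_2 ,
\end{equation}
and likewise for the maxima. Equation~(\ref{tit}) remains true when $\spec u_2$
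is only bounded below, since a smooth cutoff of the high frequencies of $u_2$
does not change the lower end of $\spec(u_1u_2)$.

For finite times we need the damped amplitude $u=ce^{-\eta t}$, $\eta>0$. With
$z=\omega+i\eta$, Eq.~(\ref{eom}) gives
\begin{equation}\label{lap}
\widehat{fu}(\omega)=[z-\Sigma(z)]\,\hat u(\omega)-i .
\end{equation}
The transform of $be^{-\eta t}$ is $v\hat u/(z-\varepsilon)$, and
$\int_0^\infty\|b\|^2e^{-2\eta t}dt\le1/2\eta$. Plancherel's theorem therefore
implies
\begin{equation}\label{flux}
\int|{\rm Im}\,\Sigma(z)|\,|\hat u(\omega)|^2\frac{d\omega}{2\pi}\le\frac12 .
\end{equation}

\section{Zeno--anti-Zeno transition}\label{S4}

\subsection{Slow driving at long times}

Let the drive be slow, and consider a limit motion with nonconstant $F$. We
show that $C\equiv0$.

Since $F$ is real, bounded and nonconstant, the ends of its spectrum are
$\pm\sigma$ with $0<\sigma\le\nu$. By Eq.~(\ref{gap}) we can write
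$C=C_++C_-$ as a sum of tempered distributions, with
$\spec C_+\subset[\nu,\infty)$ and $\spec C_-\subset(-\infty,-\nu]$.
Consequently
\begin{equation}\label{sep}
\spec(FC_+)\subset[0,\infty),\qquad \spec(FC_-)\subset(-\infty,0].
\end{equation}
The drive is too slow to let the two sides of the band interfere.

Suppose $C_+\ne0$, and put $a=\min\spec C_+$. By Eq.~(\ref{tit}), $a-\sigma$
belongs to $\spec(FC_+)$. If $a-\sigma>0$, then by Eq.~(\ref{sep}) this
frequency cannot be canceled by $FC_-$. It lies in $\spec(FC)$, and hence in
$\spec C$ by Eq.~(\ref{incl}). But $0<a-\sigma<a$, which contradicts the
definition of $a$. When $\nu<W$ we always have $a>\nu\ge\sigma$, so $C_+=0$.
The argument for $C_-$ is the mirror image.

It remains to treat the CRW at $\nu=W$, where $a-\sigma$ might vanish. It
suffices to prove that $0\notin\spec(FC_\pm)$. Define $c_0$ by
$\hat c_0=\hat c$ on $I$ and $\hat c_0=0$ elsewhere. This function is square
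integrable and tends to zero as $t\to\pm\infty$. The difference $r=c-c_0$ has no
spectrum in $I$, tends to zero as $t\to-\infty$, and satisfies
$r(t_n+t)\to C(t)$.

Choose $\chi\in C_c^\infty(I)$ equal to one near $0$, and
$\varphi\in C_c^\infty(0,\infty)$ equal to one near $[W,2W]$. Put
\begin{equation}
h_\pm=\chi(D)\big[f\,\varphi(\pm D)r\big].
\end{equation}
The spectra of $h_+$ and $h_-$ lie in $[0,W)$ and $(-W,0]$. Frequencies of $r$
beyond $\pm2W$ cannot be shifted into $I$ by $f$, so
\begin{equation}\label{hsum}
h_++h_-=\chi(D)(fc)-\chi(D)(fc_0).
\end{equation}
The last term is square integrable. So is the preceding one, because the limit
$\eta\to0$ of Eq.~(\ref{lap}) gives
$\widehat{fc}=[\omega-\Sigma(\omega+i0)]\hat c-i$ on $I$, where $\Sigma$ is
smooth.

Each $\hat h_\pm$ is therefore a compactly supported $L^2$ function plus a
distribution supported at $\omega=0$. In other words, $h_\pm$ is a polynomial
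plus a function that vanishes at $t=\pm\infty$. Since $r\to0$ as $t\to-\infty$,
so does $h_\pm$, and the polynomial is zero. Thus $h_\pm(t_n+t)\to0$. In the
limit,
\begin{equation}
\chi(D)(FC_\pm)=\chi(D)[F\varphi(\pm D)C]=0 ,
\end{equation}
which shows that $0\notin\spec(FC_\pm)$. Hence $C\equiv0$ in this case too.

If $|\dot f(t_n)|P_e(t_n)$ stayed away from zero along some sequence
$t_n\to\infty$, we would obtain a limit motion with $\dot F(0)C(0)\ne0$, which
we have just excluded. For a persistent drive every limit $F$ is nonconstant, so
every limit $C$ vanishes. We have proved the following.

\medskip\noindent\textbf{Result 1.}
\emph{For the CRW or a general reservoir, every slow drive gives
$\dot f(t)P_e(t)\to0$ as $t\to\infty$. If the drive is persistent, then
$P_e(t)\to0$.}\medskip

This contains Eq.~(\ref{mainA}). If the band is unbounded, as for an Ohmic
reservoir with exponential cutoff, every band-limited drive is slow.

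The first statement also covers stationary random drives whose realizations are
slow and nonconstant. The zeros of $\dot f$ are then isolated, so stationarity
gives ${\rm Prob}[\dot f(0)=0]=0$. For each $\epsilon>0$ the ensemble average
obeys
\begin{equation}
\overline{P_e(t)}\le{\rm Prob}[|\dot f(0)|<\epsilon]
+\epsilon^{-1}\,\overline{|\dot f(t)|P_e(t)} .
\end{equation}
For fixed $M$ and $\nu$, letting $t\to\infty$ and then $\epsilon\to0$ shows
that $\overline{P_e(t)}\to0$.

\subsection{Slow driving at finite times}

The preceding argument gives no time scale. To obtain one we use a quantitative
form of Eq.~(\ref{tit}). Write
$\|\hat w\|_S^2=\int_S|\hat w|^2d\omega/2\pi$. The Appendix shows that for a
persistent drive there are $0<\delta\le\nu/2$, $0<\theta\le1$ and $K$ such that
\begin{equation}\label{stable}
\|\hat w\|_{(x,x+\delta)}\le
K\,\|\widehat{fw}\|_{(-\infty,x-\delta)}^{\theta}\,\|w\|^{1-\theta}
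\end{equation}
for all real $x$ and all $w\in L^2$ with $\spec w\subset[x,\infty)$. One may
take $\theta=\kappa/(48ML\nu)$ in general, and $\theta=1$ if $f$ is a finite
sum of tones, commensurate or not.

We consider two cases: (a) a general reservoir with $\nu<W$ whose self-energy is
bounded in the upper half plane, and (b) the CRW with $\nu\le W$. We choose units
with $\nu=1$ in case (a) and $W=1$ in case (b). Below, $0<\eta\le1$, and $K$
denotes constants, independent of $\eta$, that may change from line to line.
Define
\begin{equation}
X=\|u\|,\quad m(x)=\|\hat u\|_{(-x,x)},\quad
p(x)=\|\widehat{fu}\|_{(-x,x)} .
\end{equation}
In both cases $G\ge G_0>0$ on $(-1,1)$, so
$|{\rm Im}\,\Sigma(z)|\ge\pi G_0/4$ for $|\omega|<1$. Equation~(\ref{flux})
gives
\begin{equation}\label{start}
m(1)\le K .
\end{equation}
Fix $R\ge\max(1,4M)$ such that $|z-\Sigma(z)|\ge|\omega|/2$ for
$|\omega|\ge R$. By Eq.~(\ref{lap}), the norm of $\hat u$ outside $(-R,R)$ is at
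most $X/2+K$. Hence
\begin{equation}\label{end}
X\le2m(R)+K .
\end{equation}

To connect these two estimates, take $x\ge1$ and split $u=u_-+u_0+u_+$ according
to the frequency ranges $(-\infty,-x]$, $(-x,x)$ and $[x,\infty)$. As in
Eq.~(\ref{sep}), $\widehat{fu_+}$ vanishes for $\omega<0$, and it equals
$\widehat{fu}-\widehat{fu_0}$ for $\omega>0$. Its norm on $(-\infty,x-\delta)$
is therefore at most $p(x-\delta)+Mm(x)$. Applying Eq.~(\ref{stable}) to $u_+$
and, in the same way, to $u_-^*$, we find
\begin{equation}\label{step}
m(x+\delta)\le m(x)+K[p(x-\delta)+m(x)]^\theta X^{1-\theta}.
\end{equation}

Suppose now that a number $Y\ge1$ satisfies
\begin{equation}\label{Ycond}
p(x)\le K[m(x)+Y],\qquad 1\le x\le R .
\end{equation}
We claim that $X\le KY$. We may assume $Y\le X$, so that
$\mu(x)=m(x)+Y\le2X$. Equation~(\ref{step}) then gives
$\mu(x+\delta)\le K\mu(x)^\theta X^{1-\theta}$. Starting from $\mu(1)\le KY$, we
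pass $R$ after a fixed number $n$ of steps. Equation~(\ref{end}) yields
$X\le KY^{\theta^n}X^{1-\theta^n}$, which proves the claim.

In case (a), Eq.~(\ref{lap}) gives Eq.~(\ref{Ycond}) with $Y=1$. Thus
$X^2=\int_0^\infty P_e\,e^{-2\eta t}dt$ stays bounded as $\eta\to0$.

In case (b), $\Sigma$ diverges at the band edges. It is bounded for
$|\omega|<1-\delta$, so $p(1-\delta)\le K$, and Eq.~(\ref{step}) gives
\begin{equation}\label{first}
m(1+\delta)\le K(1+X^{1-\theta}).
\end{equation}
Let $d=\big||\omega|-1\big|$ and take $s$ with $\eta\le s\le\delta$. The
constants below do not depend on $s$. For $d<s$, the root
$\rho=\sqrt{z^2-1}$ satisfies $|\rho|\le K\sqrt s$ and
${\rm Re}\,\rho\;{\rm Im}\,\rho=\omega\eta$. Therefore
\begin{equation}
\frac{|\Sigma|^2}{|{\rm Im}\,\Sigma|}=\frac{g^2}{|{\rm Im}\,\rho|}
\le\frac{K\sqrt s}{\eta},
\end{equation}
and by Eq.~(\ref{flux}) this region contributes at most $K\sqrt s/\eta$ to
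$\|\Sigma\hat u\|^2$. For $s\le d\le\delta$ we use $|\Sigma|^2\le K/s$ together
with Eq.~(\ref{first}). For $d>\delta$, $\Sigma$ is bounded. So
Eq.~(\ref{Ycond}) holds with
\begin{equation}
Y^2=\sqrt s/\eta+(1+X^{2-2\theta})/s .
\end{equation}
From $X\le KY$ and Young's inequality we get
$X^2\le K(\sqrt s/\eta+s^{-1/\theta})$. For small $\eta$ the choice
$s=\eta^{2\theta/(2+\theta)}$ is allowed, and it gives
$X^2\le K\eta^{-2/(2+\theta)}$. Putting $\eta=1/T$, we arrive at the following.

\medskip\noindent\textbf{Result 2.}
\emph{Let the drive be slow and persistent. For the CRW,
\begin{equation}\label{rate}
\frac1T\int_0^TP_e(t)\,dt\le K\,T^{-\theta/(2+\theta)},
\end{equation}
with $\theta=\kappa/(48ML\nu)$. For a finite sum of tones the bound is
$KT^{-1/3}$. For a general reservoir with bounded self-energy, the lifetime
$\int_0^\infty P_e\,dt$ is finite.}\medskip

In the general bound, $K$ depends on the drive only through $\nu$, $M$, $L$ and
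$\kappa$, so no optimization of the waveform at fixed values of these parameters
can evade it. Examples with bounded self-energy are a TLS in the end cavity of a
semi-infinite array and the Ohmic reservoir mentioned above.

\subsection{Fast driving}

Now let $\nu>W$, for the CRW or any general reservoir with a finite band, and
take $f=-\Delta+A\cos\nu t$ with $A>0$. We look for a periodic solution of
Eq.~(\ref{eom}),
\begin{equation}\label{floq}
C=\sum_{n\ne0}c_ne^{-in\nu t},\qquad
B=\sum_{n\ne0}\frac{v\,c_n\,e^{-in\nu t}}{n\nu-\varepsilon},
\end{equation}
in which the only sideband inside the band is empty, $c_0=0$. The second of
Eqs.~(\ref{eom}) holds identically. The first requires $c_1+c_{-1}=0$ and
\begin{equation}\label{rec}
[n\nu+\Delta-\Sigma(n\nu)]c_n=\tfrac A2(c_{n+1}+c_{n-1}),\quad n\ne0 .
\end{equation}

As in Ref.~\cite{Reyes}, the ladder falls into two halves. For $n\ge1$, put
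$x_n^+=c_n$ and $x_n^-=(-1)^nc_{-n}$. Equation~(\ref{rec}) becomes
$\Lambda_\pm x^\pm=\mp\Delta\,x^\pm$, where
\begin{align}
(\Lambda_\pm x)_n&=d_n^\pm x_n-\tfrac A2(x_{n+1}+x_{n-1}),\quad x_0=0,
\notag\\
d_n^\pm&=n\nu-|\Sigma(\pm n\nu)| .\label{jac}
\end{align}
Here $|\Sigma(\pm n\nu)|\le S\equiv g^2/(\nu-W)$. The matrices $\Lambda_\pm$
have discrete, simple eigenvalues $\lambda_1^\pm<\lambda_2^\pm<\cdots$, which
are continuous in $A$. The min-max principle gives
\begin{equation}\label{minmax}
l\nu-S-A\le\lambda_l^\pm(A)\le3l\nu-A/2 .
\end{equation}
For the upper bound, use the span of the $l$ trial vectors that equal one at
$n=3k-2$ and $n=3k-1$ and vanish elsewhere, $k=1,\dots,l$.

For each $l>S/\nu$, the sum $\lambda_l^++\lambda_l^-$ therefore has a zero $A_l$
with $l\nu-S\le A_l\le6l\nu$. We choose
$\Delta_l=\lambda_l^-(A_l)=-\lambda_l^+(A_l)$. Since
$\|\Lambda_+-\Lambda_-\|\le S$, we have $|\Delta_l|\le S/2$. If $G$ is even, as
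for the CRW, then $\Lambda_+=\Lambda_-$ and $\Delta_l=0$.

The real eigenvectors have $x_1^\pm\ne0$, since otherwise the recurrence would
make them vanish. We can thus scale them so that $x_1^+=x_1^-$, which is the
remaining condition $c_1+c_{-1}=0$. The recurrence also shows that they decay
faster than any power of $n$. Hence Eq.~(\ref{floq}) is an exact bound solution,
and we normalize it to one.

We next show that this state is almost purely atomic when $A=A_l$ is large. In
what follows $K$ is independent of $l$. Write either recurrence as
$x_{n+1}+x_{n-1}=q_nx_n$, with $q_n=2(d_n-\lambda)/A$, and introduce the usual
Tur\'an determinant $\tau_n=x_n^2-x_{n-1}x_{n+1}$. It satisfies
\begin{align}
\tau_n-\tau_{n+1}&=(q_{n+1}-q_n)x_nx_{n+1},\label{tur}\\
\tau_n&=x_n^2-q_nx_nx_{n+1}+x_{n+1}^2 .\label{tur2}
\end{align}
Summing Eq.~(\ref{tur}) from $n$ to infinity and using $\sum x_n^2\le1$ gives
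$|\tau_n|\le2(\nu+S)/A$. If $A\ge6S$ and $n\le A/4\nu$, then $|q_n|\le1$, and
Eq.~(\ref{tur2}) gives $\tau_n\ge3x_n^2/4$. So $c_n^2\le K/A$ for
$|n|\le A/4\nu$. The average of $\|B\|^2$ over a period is then at most
\begin{equation}
\frac{g^2}{(\nu-W)^2}\sum_{n\ne0}\frac{c_n^2}{n^2}\le\frac KA ,
\end{equation}
where the terms with $|n|>A/4\nu$ are bounded using $\sum c_n^2\le1$. In
particular, $\|B(t_0)\|^2\le K/A$ at some time $t_0$.

To extend this to all times, write $C=e^{-i\phi}\tilde C$ with $\dot\phi=f$.
Equation~(\ref{eom}) gives $|\tilde C|\le1$, $|d\tilde C/dt|\le g$, and
\begin{equation}\label{osc}
e^{i\varepsilon t}B(t)-e^{i\varepsilon t_0}B(t_0)
=-iv\int_{t_0}^te^{i\Psi(s)}\tilde C(s)\,ds ,
\end{equation}
where $\Psi=\varepsilon s-\phi$. For $t$ within one period of $t_0$, cut the
integral at the multiples of $\pi/4\nu$. On each of the at most nine pieces,
either $|\Psi''|\ge A\nu/\sqrt2$, or $\Psi'$ is monotonic with
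$|\Psi'|\ge A/2$, provided $A$ is large.

Van der Corput's lemma \cite[Ch.~VIII, Sec.~1.2]{Stein} bounds the integral over
such a piece by a constant times $(\min|\Psi''|)^{-1/2}$ or
$(\min|\Psi'|)^{-1}$, multiplied by $\sup|\tilde C|+\int|d\tilde C|$. The
integral in Eq.~(\ref{osc}) is thus at most $KA^{-1/2}$, uniformly for
$\varepsilon\in I$. By periodicity, $\|B(t)\|^2\le\epsilon\equiv K/A$ for all
$t$.

The Fubini--Study angle between the bound solution and the bare excited state is
therefore always at most $\alpha=\arcsin\sqrt\epsilon$. The angle between the
bound solution and the actual state is conserved, so it is also at most
$\alpha$. For large $A$, the triangle inequality gives
$P_e\ge\cos^22\alpha\ge1-4\epsilon$.

\medskip\noindent\textbf{Result 3.}
\emph{For every coupling and every $\nu>W$ there are amplitudes $A_l\to\infty$
and bounded detunings $\Delta_l$ such that the drive
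$-\Delta_l+A_l\cos\nu t$ gives
\begin{equation}
P_e(t)\ge1-K/A_l\quad\text{for all }t\ge0 .
\end{equation}
For the CRW, $\Delta_l=0$.}\medskip

This proves Eq.~(\ref{mainB}). It also shows how the Bessel condition of
Ref.~\cite{ZK} is modified in the CRW at $\Delta=0$. For $g=0$ and $A=\nu j$
with $J_0(j)=0$, the vector $x_n=J_n(j)$ is a null vector of $\Lambda_\pm$.
Summing Eq.~(\ref{tur}) gives $\sum_nx_nx_{n+1}=jx_1^2/2$, so the eigenvalue has
a nonzero derivative with respect to $A$. First-order perturbation theory and the
implicit function theorem place the exact bound solution at
\begin{equation}\label{shift}
A=\nu j-\frac{2g^2}{jJ_1^2(j)}\sum_{n\ge1}
\frac{J_n^2(j)}{\sqrt{n^2\nu^2-4\xi^2}}+O(g^4),
\end{equation}
slightly below the Bessel zero.

We can now compare with the undriven TLS in the CRW, whose mean long-time
population lies strictly between zero and one. For $\nu\le2\xi$, any persistent
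modulation, however weak or strong, removes this population entirely. The
long-time effect is anti-Zeno at every detuning. For $\nu>2\xi$, however close
to the threshold, a single tone produces a Zeno effect that is as complete as
desired and lasts forever.

\section{Conclusion}

We have determined when a band-limited modulation of the level splitting can
permanently protect an excited TLS in a CRW. It can if and only if its bandwidth
is allowed to exceed $2\xi$, apart from drives that fail to be persistent. The
threshold does not depend on the coupling, and for a general single-band
reservoir it is again half the width of the band. Below it, the upper and lower
sidebands cannot cancel each other's emission, whatever the waveform. Above it,
one tone is enough.

These statements hold for an infinite reservoir, the rotating wave
approximation, and strictly band-limited drives. They do not forbid a long
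transient suppression below the threshold, since the constant in
Eq.~(\ref{rate}) can be large. We do not claim that the exponent there is
optimal.

\appendix

\section{Quantitative convolution theorem}

Here we prove Eq.~(\ref{stable}). Multiplying $w$ by $e^{ixt}$, we may take
$x=0$. Put $e_0=\|\widehat{fw}\|_{(-\infty,-\delta)}$.

First let $f$ be a nonconstant finite sum of tones, and let $a_*e^{i\sigma t}$
be its term of lowest frequency $-\sigma$. Choose $\delta\le\sigma/2$ no larger
than the distance to the next frequency. On $(-\sigma,-\sigma+\delta)$ we have
$\widehat{fw}(\omega)=a_*\hat w(\omega+\sigma)$. Hence
$\|\hat w\|_{(0,\delta)}\le e_0/|a_*|$, which is Eq.~(\ref{stable}) with
$\theta=1$.

For a general persistent drive, set $\delta=\kappa/(48ML)$. Bernstein's
inequality gives $\delta\le\nu/48$. We use the Green function of the interval
$[-1,1]$,
\begin{align}
\mathcal G(\zeta)&=\ln\big|\zeta+\sqrt{\zeta^2-1}\big|\notag\\
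&=\ln2+\int_{-1}^1\frac{\ln|\zeta-\lambda|}{\pi\sqrt{1-\lambda^2}}\,d\lambda .
\end{align}
It is nonnegative, vanishes on $[-1,1]$, and obeys
$e^{\mathcal G}\le1+2|\zeta|$. For $y\ge L$ define
$U_y(t)=\mathcal G[f(t-iy)/M]$.

The function $h=f/M-\lambda$ is bounded and analytic in the strip
$|{\rm Im}\,z|\le y$, and $|h(z^*)|=|h(z)|$. We apply the Poisson--Jensen
inequality \cite[Ch.~II]{Garnett}, mapping the strip to the disk by
$\tanh[\pi(z-t)/4y]$. Keeping only the real zeros $s_k$ of $h$, we obtain
\begin{multline}
\int Q_y(t-s)\ln|h(s-iy)|\,ds\\
\ge\ln|h(t)|+\sum_k\ln\coth\frac{\pi|t-s_k|}{4y},
\end{multline}
where $Q_y(s)=(2y)^{-1}\sech(\pi s/2y)$ has unit integral.

Now average over $\lambda$ with the weight
$1/(\pi\sqrt{1-\lambda^2})\ge1/\pi$, and substitute $\lambda=f(s)/M$ in the last
term. Since $\mathcal G[f(t)/M]=0$, this gives
\begin{equation}
(Q_y*U_y)(t)\ge\int\frac{|\dot f(s)|}{\pi M}
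\ln\coth\frac{\pi|t-s|}{4y}\,ds .
\end{equation}
For $|t-s|\le y/2$ the logarithm exceeds $0.9$, and by Eq.~(\ref{pers}) the
integral of $|\dot f|$ over this range is at least $\kappa y/2L$. The Poisson
kernel $\Pi_y(s)=y/[\pi(s^2+y^2)]$ satisfies $\Pi_y\ge(2/\pi)Q_y$, because
$\cosh(\pi s/2y)\ge1+s^2/y^2$. As $U_y\ge0$, we conclude that
\begin{equation}\label{growth}
(\Pi_y*U_y)(t)\ge\frac{0.9\,\kappa y}{\pi^2ML}\ge4\delta y
\quad\text{for all }t .
\end{equation}

The function $w$ belongs to the Hardy space of the lower half plane. Let
$w_y(t)=w(t-iy)$, whose transform is $e^{-\omega y}\hat w$. Then
$\ln|w_{2y}|\le\Pi_y*\ln|w_y|$ \cite[Ch.~II]{Garnett}. Combining this with
Eq.~(\ref{growth}) and Jensen's inequality,
\begin{equation}
|w_{2y}|^2\le e^{-8\delta y}\,\Pi_y*\big(e^{2U_y}|w_y|^2\big).
\end{equation}
Integrating over $t$ and using $e^{\mathcal G}\le1+2|\zeta|$, we get
\begin{equation}
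\|w_{2y}\|\le e^{-4\delta y}\Big[\|w\|+\frac2M\|(fw)_y\|\Big].
\end{equation}

The spectrum of $fw$ lies in $[-\nu,\infty)$. Splitting it at $-\delta$ gives
$\|(fw)_y\|\le e^{\nu y}e_0+e^{\delta y}M\|w\|$. We also have
$\|\hat w\|_{(0,\delta)}\le e^{2\delta y}\|w_{2y}\|$. Therefore
\begin{equation}
\|\hat w\|_{(0,\delta)}\le3e^{-\delta y}\big(\|w\|+e^{\nu y}e_0/M\big),
\qquad y\ge L .
\end{equation}
If $e_0=0$, let $y\to\infty$. Otherwise choose
$e^{\nu y}=e^{\nu L}M\|w\|/e_0$, which is allowed because $e_0\le M\|w\|$. The
result is
\begin{equation}
\|\hat w\|_{(0,\delta)}\le
3(1+e^{\nu L})\,(e_0/M)^{\delta/\nu}\,\|w\|^{1-\delta/\nu},
\end{equation}
which is Eq.~(\ref{stable}) with $\theta=\delta/\nu$.

\end{document}
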